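\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}[1]{\mathbb{E}{\left[#1\right]}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GOE}{GOE}

\begin{document}

\title[Central regime of non-stationary Wishart matrices]{A short proof of central convergence for non-stationary Gaussian correlated Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

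\begin{abstract}
We give a short, self-contained proof of the theorem of Bourguin and Dang on the Wasserstein distance between the Gaussian orthogonal ensemble and Wishart matrices built from the increments of a self-similar Gaussian process. The proof consists of one Brownian coupling and one covariance estimate, and uses neither Malliavin calculus nor Stein's method. It controls the quadratic Wasserstein distance, removes the slow rate that the original statement has in one range of parameters, and also covers the critical case. For certain processes the original bound omits a term. We identify this term and prove that it is necessary, so that the original bound is recovered in every case in which it is true.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent Let $\Y$ be an $n\times d$ random matrix. The Wishart matrix $d^{-1}\Y\Y^T$ is the basic model of a sample covariance matrix, and one would like to know how large $n$ may be before its fluctuations cease to look Gaussian. For independent standard Gaussian entries, they are close to the Gaussian orthogonal ensemble (GOE) when $n^3/d$ is small \cite{BDER,JL}; see \cite{BG,EM,Mi} for other entries and \cite{GO,Me} for recent quantitative versions. Nourdin and Zheng \cite{NZ} allowed each row to be a stationary Gaussian sequence. Bourguin and Dang \cite{BD} then took as rows the normalized increments of a self-similar Gaussian process from the class of Harnett and Nualart \cite{HN}, which need not be stationary.

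\medskip
\noindent The aim of this paper is to give a simpler proof of their central convergence theorem, \cite[Theorem 1]{BD}. The original argument applies the multivariate Malliavin--Stein bound twice, through an intermediate Gaussian matrix, and computes contractions for each pattern of indices. It then estimates them by two different methods, depending on the parameters, and imports several covariance lemmas from \cite{HN}. Here a direct coupling reduces the problem to two traces, and a single comparison with fractional Gaussian noise controls both. The coupling and the comparison are proved in full.

\medskip
\noindent We first recall the setting. Let $\{X_t\colon t\geq0\}$ be a centered Gaussian process which is self-similar of index $\beta\in(0,1)$. With $\phi(u)=\E{X_1X_u}$, its covariance is
\[
\E{X_sX_t}=s^{2\beta}\phi(t/s),\qquad 0<s\leq t.
\]
The following hypotheses from \cite{HN} are in force throughout.
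\begin{enumerate}
\item[\textbf{(H.1)}] For some $\alpha\in(0,2\beta]$ and $\lambda>0$, one has $\phi(u)=-\lambda(u-1)^\alpha+\psi(u)$, where $\psi$ is twice differentiable on a neighborhood of $[1,\infty)$ and
\[
\abs{\psi'(u)}\leq Cu^{\alpha-1},\qquad \abs{\psi''(u)}\leq Cu^{-1}(u-1)^{\alpha-1},\qquad u>1.
\]
If $\alpha\geq1$, then also $\psi'(1)=\beta\psi(1)$.
\item[\textbf{(H.2)}] For some $\nu\in(1,2]$ and all $u\geq2$,
\[
\abs{\phi'(u)}+(u-1)\abs{\phi''(u)}\leq C\begin{cases}(u-1)^{-\nu}&\text{if }\alpha<1,\\ (u-1)^{\alpha-2}&\text{if }\alpha\geq1.\end{cases}
\]
\end{enumerate}
Put $\Delta X_k=X_{k+1}-X_k$ and $Y_k=\Delta X_k/\norm{\Delta X_k}_{L^2(\Omega)}$. Fix $0<a<b$, let $x\in[a,b]$, and let $d\geq2$ be such that $N=\floor{dx}\geq1$. Let $\Y$ be the $n\times N$ matrix whose rows are independent copies of $(Y_1,\ldots,Y_N)$, and set
\[
\W_{n,\floor{dx}}=\frac{\Y\Y^T-NI_n}{\sqrt d},\qquad
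\widetilde{\W}_{n,\floor{dx}}=\frac{\Y\Y^T-NI_n}{\sqrt{d\ln d}}.
\]
We write $\GOE(\sigma^2)$ for the law of a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, with laws $\mathcal N(0,2\sigma^2)$ and $\mathcal N(0,\sigma^2)$ respectively. Finally, let
\[
a_\alpha(m)=\tfrac12\left(\abs{m+1}^\alpha+\abs{m-1}^\alpha-2\abs m^\alpha\right),\qquad
\theta=\frac{\beta\psi(1)-\psi'(1)}{\lambda}.
\]
By \textbf{(H.1)}, $\theta=0$ whenever $\alpha\geq1$. Unless stated otherwise, the constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $a$, $b$ and the law of $X$. The Wasserstein distance $d_W$ and its quadratic version $d_2\geq d_W$ are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $0<\alpha<\frac32$, $\sigma^2=x\sum_{m\in\mathbb Z}a_\alpha(m)^2$ and $\Z_n\sim\GOE(\sigma^2)$. For all $n\geq1$,
\begin{equation}\label{eq:main}
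d_2\big(\W_{n,\floor{dx}},\Z_n\big)\leq C\left(n^{3/2}r(\alpha)+n\abs\theta d^{\alpha-1}\right),
\end{equation}
where
\[
r(\alpha)=\begin{cases}
d^{-1/2}&\text{if }0<\alpha<\frac54,\\
d^{-1/2}(\ln d)^{3/2}&\text{if }\alpha=\frac54,\\
d^{2\alpha-3}&\text{if }\frac54<\alpha<\frac32.
\end{cases}
\]
Moreover, for fixed $n$ and $d\to\infty$, the finite-dimensional distributions of $x\mapsto\W_{n,\floor{dx}}$ converge to those of the symmetric matrix Brownian motion whose law at time $x$ is that of $\Z_n$.
\end{theorem}

\noindent The same argument gives the critical case, \cite[Theorem 2]{BD}.

\begin{theorem}\label{thm:critical}
Let $\alpha=\frac32$ and $\widetilde\Z_n\sim\GOE(9x/32)$. For all $n\geq1$,
\[
d_2\big(\widetilde\W_{n,\floor{dx}},\widetilde\Z_n\big)\leq C\frac{n^{3/2}}{\ln d},
\]
and the last assertion of Theorem \ref{thm:main} holds for $\widetilde\W_{n,\floor{dx}}$ and $\widetilde\Z_n$.
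\end{theorem}

\noindent The term in \eqref{eq:main} that contains $\theta$ does not appear in \cite{BD}. It matters only if $\frac12<\alpha<1$ and $\theta\neq0$, and then it cannot be dropped.

\begin{theorem}\label{thm:lower}
Let $\frac12<\alpha<1$ and $\theta\neq0$. For all $n\geq1$ and all large $d$,
\[
d_W\big(\W_{n,\floor{dx}},\Z_n\big)\geq c\,d^{\alpha-1}.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
The bound stated in \cite[Theorem 1]{BD} is
\begin{equation}\label{eq:BD}
d_W\big(\W_{n,\floor{dx}},\Z_n\big)\leq C\left(n^{3/2}r(\alpha,\nu)+nd^{2\alpha-3}+nd^{-1}\right).
\end{equation}
Here $r(\alpha,\nu)=r(\alpha)$, except when $\alpha<1$ and $\alpha+\nu<2$, in which case $r(\alpha,\nu)$ is the larger quantity $d^{(2\alpha-3)/(18-4\alpha)}$. Hence \eqref{eq:main} implies \eqref{eq:BD} if $\theta=0$ or if $d^{\alpha-1}=O(r(\alpha,\nu))$. This includes every process with $\alpha\leq\frac12$ or $\alpha\geq1$. In all remaining cases, $\theta\neq0$, $\frac12<\alpha<1$, and the right-hand side of \eqref{eq:BD} is $o(d^{\alpha-1})$ for fixed $n$, so \eqref{eq:BD} is false by Theorem \ref{thm:lower}. Thus Theorem \ref{thm:main} yields \eqref{eq:BD} whenever \eqref{eq:BD} is true.
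\end{remark}

\begin{remark}
We have also corrected three misprints in \cite{BD}. Hypothesis \textbf{(H.2)} is printed there with equalities in place of the inequalities of \cite{HN}. The constant $\sigma^2$ is defined there as the limiting variance of an off-diagonal entry, but is evaluated with an extra factor $\frac12$; for Brownian motion that variance is $\floor{dx}/d\to x$. For $\alpha=\frac32$, we use the normalization $\sqrt{d\ln d}$ from the proof in \cite{BD}, whose introduction has $\sqrt d\,\ln d$.
\end{remark}

\begin{example}\label{ex:good}
For the bi-fractional Brownian motion, $\alpha=2\beta=2HK$ and $\psi(u)=2^{-K}(1+u^{2H})^K$. For the sub-fractional Brownian motion, $\alpha=2\beta=2H$ and $\psi(u)=1+u^{2H}-\frac12(1+u)^{2H}$ (see \cite[Section 4]{HN}). In both cases $\theta=0$, and the bound is $Cn^{3/2}r(\alpha)$. For the bi-fractional Brownian motion with $H<\frac12$, this improves the power of $d$ in \cite{BD} from $\frac{4HK-3}{18-8HK}$ to $-\frac12$.
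\end{example}

\begin{example}
Let $\frac12<\alpha<1$ and $X_t=\xi_t+\eta_{t^\alpha}$, where $\xi$ is a fractional Brownian motion of Hurst index $\beta=\alpha/2$ and $\eta$ is an independent Brownian motion. Then
\[
\phi(u)=-\tfrac12(u-1)^\alpha+\tfrac12(3+u^\alpha).
\]
Both hypotheses hold, with $\nu=2-\alpha$, and $\theta=\alpha$. For fixed $n$ the distance is therefore of exact order $d^{\alpha-1}$, whereas \eqref{eq:BD} would give $d^{-1/2}$.
\end{example}

\noindent Our ingredients have the following origins. The coupling in Proposition \ref{prop:coupling} is an instance of the martingale method of Eldan, Mikulincer and Zhai \cite[Section 2.1]{EMZ}, applied to a representation familiar from Bru's Wishart processes \cite{Br}. Bounds of the same type were obtained by entropic or Stein methods in \cite{EM,NZ,Mi}. Young's inequality is used as in \cite[pp.~134--135]{NP} and \cite{NZ,BD}. Lemma \ref{lem:cov} replaces \cite[Lemmas 3.1, 3.2 and 5.1]{HN}. The first case of its proof refines the expansion in \cite[Lemma 3.1]{HN}, and the second uses the mixed derivative of the covariance, as \cite{BD} does for $\alpha>\frac32$. A decay bound at least as strong as \eqref{eq:decay} appears in \cite{MZ}. The non-central regime $\alpha>\frac32$ and tightness in path space are separate theorems of \cite{BD} and are not treated here.

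\medskip
\noindent Section \ref{sec:prelim} contains the background and the coupling. Theorems \ref{thm:main} and \ref{thm:critical} are proved in Section \ref{sec:central}. Theorem \ref{thm:lower}, which is not needed for them, is proved in Section \ref{sec:lower}. The covariance estimate is established in Section \ref{sec:lemma}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix Brownian motion}
We write $\norm\cdot$ for the Hilbert--Schmidt norm. A Brownian matrix is a matrix of independent standard Brownian motions. From stochastic calculus \cite[Chapter IV]{RY} we use It\^o's product rule, It\^o's isometry and L\'evy's characterization. The last says that continuous local martingales $M^i$, started at $0$, with $\langle M^i,M^j\rangle_t=t\one_{\{i=j\}}$ are independent standard Brownian motions.

We also use the polar decomposition: if $N\geq n$, every $n\times N$ matrix $P$ can be written as $(PP^T)^{1/2}U$ with $UU^T=I_n$. This follows from the singular value decomposition, and choosing the singular vectors by Gram--Schmidt makes $U$ a Borel function of $P$.

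\subsection{Distances between random matrices}
For random $n\times n$ matrices $\W$ and $\Z$, let
\[
d_W(\W,\Z)=\sup_g\abs{\E{g(\W)}-\E{g(\Z)}},\qquad
d_2(\W,\Z)=\inf\E{\norm{\W-\Z}^2}^{1/2}.
\]
The supremum is over functions that are $1$-Lipschitz for $\norm\cdot$, and the infimum is over couplings of the two laws. Clearly $d_W\leq d_2$.

\begin{prop}\label{prop:coupling}
Let $A$ be a symmetric $N\times N$ matrix, let $G$ be an $n\times N$ matrix of independent $\mathcal N(0,1)$ variables, and let $\W=GAG^T-\Tr(A)I_n$. If $\sigma>0$ and $\Z\sim\GOE(\sigma^2)$, then
\[
d_2(\W,\Z)\leq\frac2\sigma\left(n^{3/2}\sqrt{\Tr A^4}+n\abs{\Tr A^2-\sigma^2}\right).
\]
\end{prop}

\begin{proof}
Padding $A$ with zeros, we may assume that $N\geq n$. Realize $G$ as $B_1$, where $B$ is an $n\times N$ Brownian matrix. By the product rule,
\[
\W=M+M^T,\qquad M=\int_0^1B_tA\,\dd B_t^T.
\]
Write $B_tA=Q_t^{1/2}U_t$, with $Q_t=B_tA^2B_t^T$ and $U_tU_t^T=I_n$. The entries of $\Gamma_t=\int_0^tU_s\,\dd B_s^T$ satisfy
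\[
\dd\langle\Gamma^{ij},\Gamma^{i'j'}\rangle_t=(U_tU_t^T)_{ii'}\one_{\{j=j'\}}\,\dd t=\one_{\{i=i',\,j=j'\}}\,\dd t,
\]
so $\Gamma$ is an $n\times n$ Brownian matrix. We compare
\[
M=\int_0^1Q_t^{1/2}\,\dd\Gamma_t\qquad\text{with}\qquad L=\int_0^1\sigma\sqrt t\,\dd\Gamma_t.
\]
The entries of $L$ are independent with law $\mathcal N(0,\sigma^2/2)$, so we may take $\Z=L+L^T$. By It\^o's isometry, and because $Q_t$ has the law of $tQ_1$,
\begin{align*}
\E{\norm{\W-\Z}^2}&\leq4\,\E{\norm{M-L}^2}
=4n\int_0^1\E{\big\lVert Q_t^{1/2}-\sigma\sqrt t\,I_n\big\rVert^2}\dd t\\
&=2n\,\E{\big\lVert Q_1^{1/2}-\sigma I_n\big\rVert^2}
\leq\frac{2n}{\sigma^2}\,\E{\norm{Q_1-\sigma^2I_n}^2}.
\end{align*}
The last step is the inequality $\abs{\sqrt y-\sigma}\leq\abs{y-\sigma^2}/\sigma$ for the eigenvalues of $Q_1$. Diagonalizing $A$ shows that the $(i,j)$ entry of $Q_1=GA^2G^T$ has mean $\one_{\{i=j\}}\Tr A^2$ and variance $(1+\one_{\{i=j\}})\Tr A^4$. The last expectation is therefore $n(n+1)\Tr A^4+n(\Tr A^2-\sigma^2)^2$, and the bound follows.
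\end{proof}

\section{Proofs of the central convergence results}\label{sec:central}

\noindent Let $\delta_{kl}=\E{Y_kY_l}$ and $\Sigma=(\delta_{kl})_{1\leq k,l\leq N}$, and put
\[
q=\min(1,2-\alpha),\qquad w(m)=(1+\abs m)^{-q}.
\]
In this section, all we need to know about $X$ is that, for $1\leq l\leq k$,
\begin{align}
\abs{\delta_{kl}}+\abs{a_\alpha(k-l)}&\leq Cw(k-l),\label{eq:decay}\\
\abs{\delta_{kl}-a_\alpha(k-l)}&\leq C\left(k^{-q}+\abs\theta l^{\alpha-1}w(k-l)\right).\label{eq:close}
\end{align}
These estimates are proved in Lemma \ref{lem:cov}.

\subsection{Proof of Theorem \ref{thm:main}}
The matrix $\Y$ has the law of $G\Sigma^{1/2}$, and $\Tr\Sigma=N$. Hence Proposition \ref{prop:coupling} applies to $\W_{n,\floor{dx}}$ with $A=\Sigma/\sqrt d$. Since $\sigma^2\geq a$, the bound \eqref{eq:main} reduces to estimating two traces.

\medskip
\noindent\textbf{Step 1: Estimation of $\Tr A^4$.}
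Let $w_N(m)=w(m)\one_{\{\abs m<N\}}$. By \eqref{eq:decay} and Young's inequality $\norm{f*f}_{\ell^2}\leq\norm f_{\ell^{4/3}}^2$,
\begin{equation}\label{eq:young}
\Tr\Sigma^4\leq\sum_{k,l=1}^N\bigg(\sum_{j=1}^N\abs{\delta_{kj}\delta_{jl}}\bigg)^2
\leq CN\norm{w_N*w_N}_{\ell^2}^2\leq C\Lambda_N,
\end{equation}
where $\Lambda_N=N\big(\sum_{m=1}^Nm^{-4q/3}\big)^3$. According as $q>\frac34$, $q=\frac34$ or $q<\frac34$, the quantity $\Lambda_N$ is $O(d)$, $O(d(\ln d)^3)$ or $O(d^{4\alpha-4})$. In each case $\Lambda_N\leq Cd^2r(\alpha)^2$, and so $\sqrt{\Tr A^4}\leq Cr(\alpha)$.

\medskip
\noindent\textbf{Step 2: Estimation of $\Tr A^2$.}
Let $S_N=\sum_{m=1}^Nm^{-q}$. Multiply \eqref{eq:decay} by \eqref{eq:close} and sum, recalling that $q=1$ if $\theta\neq0$. This gives
\begin{equation}\label{eq:squares}
\sum_{k,l=1}^N\abs{\delta_{kl}^2-a_\alpha(k-l)^2}\leq C\left(S_N^2+\abs\theta N^\alpha\right).
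\end{equation}
Next, since $\abs{dx-N}\leq1$, $q>\frac12$, and $m^{1-q}\leq S_N$ for $m\leq N$,
\begin{equation}\label{eq:stationary}
\begin{split}
\bigg\lvert d\sigma^2-\sum_{k,l=1}^Na_\alpha(k-l)^2\bigg\rvert
&\leq C+\sum_{m\in\mathbb Z}\min(\abs m,N)\,a_\alpha(m)^2\\
&\leq C\bigg(\sum_{m=1}^Nm^{1-2q}+N^{2-2q}\bigg)\leq CS_N^2.
\end{split}
\end{equation}
By H\"older's inequality $S_N^4\leq\Lambda_N$, so $S_N^2\leq Cd\,r(\alpha)$. Therefore
\[
\abs{\Tr A^2-\sigma^2}\leq C\left(r(\alpha)+\abs\theta d^{\alpha-1}\right),
\]
and \eqref{eq:main} is proved.

\medskip
\noindent\textbf{Step 3: Finite-dimensional distributions.}
Fix $n$, finitely many $x_i\in[a,b]$ and symmetric $n\times n$ matrices $T_i$. By the Cram\'er--Wold device, we must show that $F=\sum_i\Tr(T_i\W_{n,\floor{dx_i}})$ converges in law to $\mathcal N(0,2\tau^2)$, where
\[
\tau^2=\sum_{i,j}\Tr(T_iT_j)\min(x_i,x_j)\sum_{m\in\mathbb Z}a_\alpha(m)^2.
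\]
Take $N=\floor{db}$, and let $D$ be the block diagonal matrix whose $k$-th block is $\sum_iT_i\one_{\{k\leq dx_i\}}$, $1\leq k\leq N$. The stacked columns of $\Y$ have covariance $\Sigma\otimes I_n$. So $F$ has the law of the $1\times1$ matrix in Proposition \ref{prop:coupling} associated with
\[
\widehat A=d^{-1/2}(\Sigma\otimes I_n)^{1/2}D\,(\Sigma\otimes I_n)^{1/2}.
\]
The blocks of $D$ are bounded, so \eqref{eq:young} gives $\Tr\widehat A^{\,4}\to0$. By \eqref{eq:squares} and dominated convergence in $m=k-l$,
\[
\Tr\widehat A^{\,2}=\sum_{i,j}\Tr(T_iT_j)\,\frac1d\sum_{k\leq dx_i}\sum_{l\leq dx_j}\delta_{kl}^2\longrightarrow\tau^2.
\]
If $\tau>0$, Proposition \ref{prop:coupling} gives the convergence. If $\tau=0$, it follows from $\E{F^2}=2\Tr\widehat A^{\,2}\to0$.\qed

\subsection{Proof of Theorem \ref{thm:critical}}
Now $q=\frac12$, $\theta=0$ and $A=\Sigma/\sqrt{d\ln d}$. The bounds \eqref{eq:young} and \eqref{eq:squares} remain valid, with $\Lambda_N=O(d^2)$ and $S_N^2=O(d)$. In particular, $\sqrt{\Tr A^4}\leq C/\ln d$. By Taylor's formula, $a_{3/2}(m)^2=\frac9{64\abs m}+O(m^{-2})$ for $m\neq0$. Hence, for $x\leq x'$ in $[a,b]$,
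\[
\sum_{k\leq dx}\sum_{l\leq dx'}\delta_{kl}^2
=\sum_{\abs m\leq dx'}\big(\floor{dx}+O(\abs m)\big)a_{3/2}(m)^2+O(d)
=\frac{9x}{32}\,d\ln d+O(d).
\]
For $x'=x$ this says that $\abs{\Tr A^2-9x/32}\leq C/\ln d$, and Proposition \ref{prop:coupling} gives the bound. For general $x'$ it shows that Step 3 applies, with the normalization $\sqrt{d\ln d}$ and with $\frac9{32}$ in place of $\sum_ma_\alpha(m)^2$.\qed

\section{Proof of the lower bound}\label{sec:lower}

\noindent We prove Theorem \ref{thm:lower}. Here $q=1$ and $2\alpha-2>-1$. In the notation of Lemma \ref{lem:cov}, $\delta_{kl}^2=c_{kl}^2/(c_{kk}c_{ll})$. So for $l<k$, the expansion \eqref{eq:expansion} gives
\[
\delta_{kl}^2=a_\alpha(k-l)^2\left(1-\theta k^{\alpha-1}-\theta l^{\alpha-1}\right)
+O\left(k^{-1}w(k-l)+l^{2\alpha-2}w(k-l)^2\right).
\]
Summing, and using $\delta_{kk}=a_\alpha(0)=1$ and \eqref{eq:stationary}, we obtain
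\[
\Tr\Sigma^2-d\sigma^2=-2\theta\sum_{l=1}^Nl^{\alpha-1}\sum_{k\leq N,\ k\neq l}a_\alpha(k-l)^2+O(N^{2\alpha-1}).
\]
For $N\geq2$, each inner sum is at least $a_\alpha(1)^2=(2^{\alpha-1}-1)^2>0$. Thus $\sigma_d=(\Tr\Sigma^2/d)^{1/2}$, which tends to $\sigma$, satisfies $\abs{\sigma_d-\sigma}\geq cd^{\alpha-1}$ for large $d$.

Let $W_{11}$ and $Z_{11}$ be the first entries of $\W_{n,\floor{dx}}$ and $\Z_n$, so that $\E{\abs{Z_{11}}}=2\sigma/\sqrt\pi$. Apply Proposition \ref{prop:coupling} with $n=1$ and with $\sigma_d$ in place of $\sigma$. Together with Step 1, it gives $\E{\abs{W_{11}}}=2\sigma_d/\sqrt\pi+O(d^{-1/2})$. The absolute value of an entry is a $1$-Lipschitz function of the matrix, so
\[
d_W\big(\W_{n,\floor{dx}},\Z_n\big)\geq\frac2{\sqrt\pi}\abs{\sigma_d-\sigma}-Cd^{-1/2}.
\]
Since $\alpha>\frac12$, the theorem follows.\qed

\section{Technical lemma}\label{sec:lemma}

\begin{lemma}\label{lem:cov}
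Let $\gamma=\beta-\alpha/2\geq0$ and $c_{kl}=\E{\Delta X_k\Delta X_l}/\big(2\lambda(kl)^\gamma\big)$. For $1\leq l\leq k$,
\begin{equation}\label{eq:expansion}
c_{kl}=a_\alpha(k-l)+\theta k^{\alpha-1}\one_{\{k=l\}}+O(k^{-q}),
\end{equation}
and the estimates \eqref{eq:decay} and \eqref{eq:close} hold.
\end{lemma}

\begin{proof}
Put $p=\max(1-\alpha,0)$, so that $0\leq p<1$ and $\alpha-2+p=-q$. Since $1+k-l\leq k\leq l(1+k-l)$, we have
\begin{equation}\label{eq:weights}
l^{-q}w(k-l)\leq k^{-q}\leq w(k-l).
\end{equation}

\medskip
\noindent\textbf{Case 1 ($k\leq l+1$).}
For $0<s<t$ and $u=t/s$,
\[
\E{(X_t-X_s)^2}=s^{2\beta}\big(2\lambda(u-1)^\alpha+h(u)\big),\qquad h(u)=\psi(1)(1+u^{2\beta})-2\psi(u).
\]
Here $h(1)=0$, $h'(1)=2\lambda\theta$, and $h''(u)=O((u-1)^{-p})$ on $(1,3]$ by \textbf{(H.1)}. Hence $h(u)=2\lambda\theta(u-1)+O((u-1)^{2-p})$ on that interval. For $s<t$ in $\{l,l+1,l+2\}$, we have $u\leq3$ and $s/l=1+O(1/l)$, so
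\[
\frac{\E{(X_t-X_s)^2}}{2\lambda l^{2\gamma}}=(t-s)^\alpha+\theta l^{\alpha-1}(t-s)+O(l^{-q}).
\]
This gives \eqref{eq:expansion} for $k=l$. For $k=l+1$, apply it to the three terms of
\[
2\Delta X_{l+1}\Delta X_l=(X_{l+2}-X_l)^2-(\Delta X_l)^2-(\Delta X_{l+1})^2.
\]
The terms containing $\theta$ cancel, and $2^\alpha-2=2a_\alpha(1)$.

\medskip
\noindent\textbf{Case 2 ($k\geq l+2$).}
For $0<s<t$ and $u=t/s$, differentiation gives
\[
\partial_s\partial_t\E{X_sX_t}=(st)^\gamma s^{\alpha-2}\Phi(u),\qquad
\Phi(u)=u^{-\gamma}\big((2\beta-1)\phi'(u)-u\phi''(u)\big).
\]
We claim that
\begin{equation}\label{eq:Phi}
\Phi(u)=\lambda\alpha(\alpha-1)(u-1)^{\alpha-2}+O\left(u^{-q}\big(1+(u-1)^{-p}\big)\right).
\end{equation}
For $u\leq2$, this holds because $\phi'(u)$, $\psi''(u)$ and $(u^{1-\gamma}-1)(u-1)^{\alpha-2}$ are all $O((u-1)^{-p})$, by \textbf{(H.1)}. For $u\geq2$, it holds because $\Phi(u)$ and $(u-1)^{\alpha-2}$ are both $O(u^{-q})$, by \textbf{(H.2)}.

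On the square $(s,t)\in[l,l+1]\times[k,k+1]$, we have $s\geq1$ and $t-s\geq1$, so $1+(u-1)^{-p}\leq2s^p$. The error in \eqref{eq:Phi}, multiplied by $s^{\alpha-2}$, is then $O(s^{-q}u^{-q})=O(k^{-q})$. On this square we also have $(st)^\gamma=(kl)^\gamma(1+O(1/l))$ and $(t-s)^{\alpha-2}\leq Cw(k-l)$. By \eqref{eq:weights}, it follows that
\[
\frac{\partial_s\partial_t\E{X_sX_t}}{2\lambda(kl)^\gamma}=\frac{\alpha(\alpha-1)}2(t-s)^{\alpha-2}+O(k^{-q}).
\]
Over the square, the left-hand side integrates to $c_{kl}$ and the main term integrates to $a_\alpha(k-l)$. This proves \eqref{eq:expansion}, and shows as well that $\abs{a_\alpha}\leq Cw$.

\medskip
\noindent It remains to normalize. By \eqref{eq:expansion}, $c_{kk}\to1$. In particular $X$ is not zero, so $\E{X_t^2}=t^{2\beta}\phi(1)$ is strictly increasing and every $c_{kk}$ is positive. Hence, for $l<k$,
\[
\delta_{kl}=\frac{c_{kl}}{\sqrt{c_{kk}c_{ll}}}
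=\big(a_\alpha(k-l)+O(k^{-q})\big)\big(1+O(l^{-q}+\abs\theta l^{\alpha-1})\big).
\]
In view of \eqref{eq:weights}, this gives \eqref{eq:decay} and \eqref{eq:close}. For $k=l$, both follow from $\delta_{kk}=a_\alpha(0)=1$.
\end{proof}

\begin{remark}
Of the two inequalities in \textbf{(H.1)}, the proof needs only that $\psi''(u)=O(1+(u-1)^{\alpha-1})$ on $(1,3]$. This is automatic when $\psi$ is of class $C^2$, as in Example \ref{ex:good}.
\end{remark}

\end{document}
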